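\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ep}{\varepsilon}

\title{Hooley's asymptotic fails throughout the range $\phi(q)\ll\log\log x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G(x;q)$ denote the variance of the primes up to $x$ in the reduced classes modulo $q$. Fiorilli and Martin disproved Hooley's conjecture on its size, for a positive proportion of moduli, when $q$ is at most a small multiple of $\log\log x$. We prove unconditionally that for each $A>0$, however small, and every large $q$, there is an $x>q$ with $\log\log x\le A\phi(q)$ and $G(x;q)\ge(1+A/2)\,x\log q$. Thus the asymptotic $G(x;q)\sim x\log q$ fails in the entire range where the probabilistic model predicts that it should. We also obtain large deviations from the expected main term for larger $q$.
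\end{abstract}
\maketitle

\section{Introduction and statement of results}

For $x\ge q\ge3$, consider the two variances
\begin{align*}
G(x;q)&:=\sum_{\substack{a\bmod q\\(a,q)=1}}\Big|\sum_{\substack{p\le x\\p\equiv a\bmod q}}\log p-\frac{x}{\phi(q)}\Big|^2,\\
V_\Lambda(x;q)&:=\sum_{\substack{a\bmod q\\(a,q)=1}}\Big|\sum_{\substack{n\le x\\n\equiv a\bmod q}}\Lambda(n)-\frac1{\phi(q)}\sum_{\substack{n\le x\\(n,q)=1}}\Lambda(n)\Big|^2 .
\end{align*}
We write $\log_k$ for the $k$-fold iterated logarithm. Hooley \cite{HoI,HoV} conjectured that
\begin{equation}\label{upper}
G(x;q)\ll x\log q
\end{equation}
when $q\to\infty$, and that in some range of $q$ one has
\begin{equation}\label{asymp}
G(x;q)\sim x\log q,\qquad V_\Lambda(x;q)\sim x\log q .
\end{equation}
Assuming the Riemann hypothesis and a strong form of the prime pair conjecture, Friedlander and Goldston \cite{FG} proved for $x^{1/2+\ep}\le q\le x^{1-\ep}$ the finer formula
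\begin{equation}\label{fine}
\frac{V_\Lambda(x;q)}x=m(q)+o(1),\qquad m(q):=\log\frac q{2\pi}-C_0-\sum_{p\mid q}\frac{\log p}{p-1},
\end{equation}
where $C_0$ is Euler's constant. Note that $m(q)=\log q+O(\log_2q)$. A function field analogue of \eqref{asymp} is due to Keating and Rudnick \cite{KR}. Guided by a probabilistic model, Fiorilli \cite{Fi} conjectured that \eqref{asymp} holds for $(\log_2x)^{1+\delta}\le q\le x$.

Fiorilli and Martin \cite[Theorem 1.2]{FM} disproved \eqref{upper}. For a positive proportion of moduli $q$, they found values of $x$ with
\begin{equation}\label{FMbound}
G(x;q)\gg x\log q\cdot\frac{\log_2x}{q}
\end{equation}
in the range $\log_2x/\log_3x\ll q\ll\log_2x$. For smaller $q$ they obtained $G(x;q)\ge(\frac14-\ep)x(\log q+\log_3x)^2$. Under the generalized Riemann hypothesis (GRH) their results hold for all large $q$, with $\phi(q)$ as the denominator in \eqref{FMbound}. Hayani \cite{Ha} has extended \eqref{FMbound} to smoothly weighted variances.

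The bound \eqref{FMbound} conflicts with \eqref{asymp} only when $q$ is at most a sufficiently \emph{small} multiple of $\log_2x$. Our main result shows that \eqref{asymp} also fails at arbitrarily large multiples, and for every large modulus.

\begin{theorem}\label{main}
Fix $A>0$. For every sufficiently large $q$ there is an $x_q$ such that $\frac{A}{100}\phi(q)\le\log_2x_q\le A\phi(q)$ and
\[
G(x_q;q)\ge\Big(1+\frac A2\Big)x_q\log q .
\]
The same inequality holds for $V_\Lambda(x_q;q)$.
\end{theorem}

This range should be best possible. In the model of \cite{Fi}, a small fixed relative deviation $\ep$ from \eqref{asymp} has probability at most $2\exp(-c\ep^2\phi(q))$. One therefore expects \eqref{asymp} to hold whenever $\phi(q)/\log_2x\to\infty$.

Theorem \ref{main} is a special case of a result that covers a much wider range and finds large values in every interval $[X,X^H]$. Define
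\[
\M(q;X,H):=\sup_{X\le x\le X^H}\frac{\min\{G(x;q),V_\Lambda(x;q)\}}{x}.
\]

\begin{theorem}\label{precise}
Let $q$ be sufficiently large, let $X\ge q$, and write $H=e^h$.
\begin{enumerate}
\item[(a)] If $(\log q)^3\le h\le\phi(q)$, then with an absolute constant $c>0$,
\[
\M(q;X,H)\ge m(q)+c\log q\,\Big(\frac{h}{\ell\,\phi(q)}\Big)^{1/2},\qquad\text{where }\ \ell:=\log\frac{\phi(q)(\log q)^2}{h}.
\]
\item[(b)] If $q^{2/3}\le h\le\frac16\phi(q)\log q$, then
\[
\M(q;X,H)\ge m(q)+0.51\,\frac{h\log q}{\phi(q)} .
\]
\item[(c)] For each $\ep>0$ there is a $C_\ep$ such that if $q\ge C_\ep$ and $h\ge C_\ep\phi(q)\log q$, then
\[
\M(q;X,H)\ge\big(\tfrac14-\ep\big)(\log q+\log h)^2 .
\]
\end{enumerate}
\end{theorem}

One may think of $h$ as $\log_2x$, since the choice $\log_2X=h$ gives $h\le\log_2x\le2h$. Between the ranges of (b) and (c) we have $\M\ge\frac1{12}(\log q)^2$, because $\M$ increases with $H$. In particular \eqref{upper} fails along \emph{every} sequence of moduli tending to infinity, for instance the primes, with $\log_2x/\phi(q)$ tending to infinity as slowly as we wish.

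All our results are unconditional. Theorem \ref{main} and parts (a) and (b) are new even under GRH. Under GRH, part (c) is \cite[Theorem 3.9]{FM}, apart from the freedom to choose $X$.

\begin{remark}
Taking $h\asymp\phi(q)\log_2q/(\log q)^2$ in part (a), we see that \eqref{fine} fails for moduli as large as
\[
\phi(q)\asymp\frac{\log_2x\,(\log_3x)^2}{\log_4x}.
\]
The model places the threshold for \eqref{fine} at $\log_2x\,(\log_3x)^2$. The closest earlier result is that of de la Bret\`eche and Fiorilli \cite[Theorem 1.1]{BF}. For a positive proportion of moduli, which may be as large as a small power of $\log x$, they show that certain weighted variances exceed their main term by $q^{-1/2-\ep}$ in our normalization. Their weights must have nonnegative Fourier transform, which excludes $G$ and $V_\Lambda$.
\end{remark}

\begin{remark}
We do not reach the conjectural size of the deviations. Treating the sums $\psi(x,\chi)$ as $\frac12\phi(q)$ independent complex Gaussians and their conjugates suggests that $\M(q;q,H)\sim\lambda\log q$ for $h\asymp\phi(q)$, where $\lambda>1$ solves $\lambda-1-\log\lambda=2h/\phi(q)$. On this heuristic, the constant $0.51$ in (b) should be close to $2$ when $h/\phi(q)$ is a large constant, and the factor $\ell$ in (a) should be absent. For general exponential sums a logarithmic loss of this kind can really occur \cite{An}.
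\end{remark}

Our last result concerns the average over $q$. Fiorilli and Martin \cite[Theorem 1.5]{FM} showed that \eqref{upper} fails on average over $q\asymp Q$ for $Q\le\ep(\log_2x/\log_3x)^{1/2}$. For smooth weights, Hayani \cite{Ha} reached $Q\le\ep(\log_2x)^{1/2}$. By using characters of small conductor we reach $Q=o\big((\log_2x\,\log_3x)^{1/2}\big)$.

\begin{theorem}\label{average}
Let $Q$ be a sufficiently large integer, let $X\ge2Q$, and let $H=e^h$ with $Q^2/\log Q\le h\le Q^2\log Q$. There is an $x\in[X,X^H]$ such that
\[
\frac1Q\sum_{Q<r\le2Q}G(x;r)\gg x\log Q\cdot\frac{(h\log h)^{1/2}}{Q},
\]
and likewise for $V_\Lambda$.
\end{theorem}

We now outline the proofs. In \cite{FM}, Littlewood's method \cite{Li} is used to align the low zeros of a subset of the $L$-functions modulo $q$, and the other characters are discarded. We keep the idea of aligning a subset. When $A$ is small, however, the discarded characters carry nearly all of the variance, and we must show that they still contribute their full share at the special points that we construct. They have far too many zeros to be aligned, so we use positivity, as is done for weighted variances in \cite{BF}.

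Although the coefficients $1/\rho$ in the explicit formula are not positive, we have the identity
\begin{equation}\label{identity}
\int_0^\infty\frac{e^{i(\gamma-\gamma')u}}{(\frac12+i\gamma)(\frac12-i\gamma')}\,e^{-u}\,du=\frac1{1+(\gamma-\gamma')^2}\Big(\frac1{\frac12+i\gamma}+\frac1{\frac12-i\gamma'}\Big),
\end{equation}
whose right side has positive real part. A short average of the variance is thus a cosine series in $\log x$ with nonnegative coefficients, plus a sine series. Since $\log x$ must be positive, the sine series cannot be removed by symmetry. We instead average over the differences $y_k-y_j$ of many well-aligned points with the weights $1/(k-j)$, and Hilbert's inequality then makes the sine series negligible.

To treat every modulus we do not divide into cases according to the truth of GRH. If the variance is not very large on $[X,X^H]$, then Tur\'an's method forces the zeros so near the critical line that, on most of this interval, they behave as if they lay on it.

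This reduction occupies Section \ref{secoff}. In Section \ref{secpos} we prove two one-sided inequalities for exponential sums and deduce the theorems.

\section{Zeros off the critical line}\label{secoff}

The purpose of this section is to replace the variance by an almost periodic function. With $\psi(x,\chi)=\sum_{n\le x}\chi(n)\Lambda(n)$ and $\theta(x,\chi)=\sum_{p\le x}\chi(p)\log p$, orthogonality gives
\begin{equation}\label{parseval}
V_\Lambda(x;q)=\frac1{\phi(q)}\sum_{\chi\ne\chi_0}|\psi(x,\chi)|^2,\qquad G(x;q)\ge\frac1{\phi(q)}\sum_{\chi\ne\chi_0}|\theta(x,\chi)|^2 .
\end{equation}
Let $\chi^*$ be the primitive character inducing $\chi$, and $q_\chi$ its conductor. Sums over $\rho=\beta+i\gamma$ run over the nontrivial zeros of $L(s,\chi^*)$ with multiplicity, and $\tau:=|\gamma|+2$. For nonprincipal $\chi$ of modulus at most $q$ we use two standard bounds without comment:
\[
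\#\{\rho:|\gamma-t|\le1\}\ll\log(q(|t|+2)),\qquad\psi(x,\chi)-\psi(x,\chi^*)\ll\log q\log x .
\]

The first lemma combines a Gaussian weight with a power sum inequality, in the manner of Tur\'an and Pintz (see \cite{Pi}). We need Tur\'an's second main theorem \cite[Chapter 5]{Mo}: if $\max_{j\le n}|z_j|=1$ and $m\ge0$ is an integer, then
\begin{equation}\label{turan}
\max_{m<\nu\le m+n}|z_1^\nu+\dots+z_n^\nu|\ge\Big(\frac n{8e(m+n)}\Big)^n .
\end{equation}

\begin{lemma}\label{near}
Let $\chi$ be nonprincipal of modulus at most $q$, and let $D\ge2$ and $Y\ge8$. If $|\psi(e^y,\chi)|\le De^{y/2}$ for $Y/2\le y\le Y$, then every nontrivial zero satisfies
\[
|\beta-\tfrac12|\ll\frac{\log(qD\tau)}Y .
\]
\end{lemma}

\begin{proof}
After increasing $D$ by $O(\log q)$ we may suppose that $\chi$ is primitive. By the functional equation it suffices to treat a zero $\rho_0=\beta_0+i\gamma_0$ with $\beta_0>\frac12$. Put $s_0=\frac12+i\gamma_0$, $\tau_0=|\gamma_0|+2$ and $w(s)=(s-s_0)+\frac1{200}(s-s_0)^2$. For $\frac58Y\le v\le\frac34Y$ let
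\[
I(v):=-\frac1{2\pi i}\int_{(2)}\frac{L'}{L}(s,\chi)e^{vw(s)}\,ds=\sum_n\frac{\chi(n)\Lambda(n)}{n^{s_0}}\,g(\log n),
\]
where $g(t)=(50/\pi v)^{1/2}e^{-50(t-v)^2/v}$. By partial summation,
\[
|I(v)|\le\int_0^\infty|\psi(e^t,\chi)|e^{-t/2}\big(|s_0|g(t)+|g'(t)|\big)\,dt .
\]
The interval $[Y/2,Y]$ contributes $O(D\tau_0)$. Outside it we have $|t-v|\ge v/6$, so that $50(t-v)^2/v\ge8|t-v|$ while $t/2\le4|t-v|$. The trivial bound $\psi(e^t,\chi)\ll e^t$ then gives a contribution $O(\tau_0)$. Hence $I(v)\ll D\tau_0$.

Now move the contour to $\Re s=-\frac12$. The new integral and a possible trivial zero at $s=0$ contribute $O(\log(q\tau_0))$. So do the zeros with $|\gamma-\gamma_0|>20$, since for them $\Re w(\rho)\le-(\gamma-\gamma_0)^2/400$. Therefore
\[
\sum_{|\gamma-\gamma_0|\le20}e^{vw(\rho)}\ll qD\tau_0 .
\]
This sum has $n\ll\log(q\tau_0)$ terms, and $\Re w(\rho_0)\ge\beta_0-\frac12$. Apply \eqref{turan} with $m=5n$ to the numbers $e^{w(\rho)Y/8n}$, divided by the largest of their moduli. We obtain a $v\in[\frac58Y,\frac34Y]$ at which the sum has modulus at least $(48e)^{-n}e^{v(\beta_0-1/2)}$. The lemma follows on taking logarithms.
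\end{proof}

The following notation is in force for the rest of the paper. We take $q$ large, $X\ge q$, and $H=e^h$ with $h\ge(\log q)^3$. Terms $o(1)$ tend to zero as $q\to\infty$, uniformly in $X$ and $H$. Set
\[
Y:=H\log X,\qquad Y_1:=qh\log X,\qquad Y_2:=Y/(qh)^2,
\]
so that $Y_2/Y_1=H^{1-o(1)}$. Let $\X$ be a nonempty set of non-real characters of moduli at most $q$, let $\#\X\le\Phi\le q^2$, and define
\[
M:=\sup_{Y_1\le y\le Y}\frac{e^{-y}}{\Phi}\sum_{\chi\in\X}|\psi(e^y,\chi)|^2 .
\]
Except in the proof of Theorem \ref{average} we need only the \emph{main case}, in which $\X$ consists of all the non-real characters modulo $q$ and $\Phi=\phi(q)$.

In the main case it is enough to bound $M$ from below. Indeed, for $\chi\in\X$ and $x\ge e^{Y_1}$, the character $\chi^2$ is nonprincipal and $q\le\log\sqrt x$. The Siegel--Walfisz theorem therefore gives
\[
\psi(x,\chi)-\theta(x,\chi)=\psi(\sqrt x,\chi^2)+O(x^{1/3})\ll\sqrt x/q^2 .
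\]
By \eqref{parseval} and the triangle inequality,
\begin{equation}\label{MtoM}
\M(q;X,H)^{1/2}\ge M^{1/2}-O(q^{-2}).
\end{equation}

Every lower bound for $M$ that we shall need is smaller than $H$. \emph{We therefore assume from now on that $M\le H$.} Lemma \ref{near} with $D=H$ then shows that
\begin{equation}\label{nearGRH}
|\beta-\tfrac12|\ll\frac{h+\log\tau}Y
\end{equation}
for all zeros attached to characters in $\X$. In particular $\frac14\le\beta\le\frac34$ whenever $|\gamma|\le q$.

The next estimate is a form of Cram\'er's mean square argument \cite{Cr}.

\begin{lemma}\label{meansquare}
Let $\chi\in\X$ and let $I$ be an interval of length $1$. Suppose that the functions $f_\rho\in C^1(I)$ satisfy $|f_\rho|+|f_\rho'|\le\tau^{-3/4}$. Then $\sum_\rho f_\rho(t)e^{i\gamma t}$ converges in $L^2(I)$, at a rate independent of $I$, and has norm $O(\log q)$.
\end{lemma}

\begin{proof}
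Expand the square, and integrate by parts when $|\gamma-\gamma'|>1$. The resulting double sum is dominated termwise by a constant times
\begin{equation}\label{double}
\sum_{\rho,\rho'}\frac{(\tau\tau')^{-3/4}}{1+|\gamma-\gamma'|}\ll(\log q)^2\sum_{j,k\ge2}\frac{\log j\log k}{(jk)^{3/4}(1+|j-k|)}\ll(\log q)^2 .
\end{equation}
This proves both assertions.
\end{proof}

We may thus define, as locally square integrable and locally integrable functions respectively,
\[
Z_\chi(y):=\sum_\rho\frac{e^{i\gamma y}}{\frac12+i\gamma},\qquad W(y):=\frac1\Phi\sum_{\chi\in\X}|Z_\chi(y)|^2 .
\]
These involve only the ordinates of the zeros.

\begin{proposition}\label{transfer}
Let $\kappa$ be a probability density on $\mathbb R$ with $\kappa(u)\le h/(1+u^2)$. Then for $2Y_1\le y\le\frac12Y_2$,
\[
M\ge\int_{\mathbb R}\kappa(u)W(y+u)\,du-O(q^{-2/3}).
\]
\end{proposition}

\begin{proof}
Let $\chi\in\X$. By \eqref{nearGRH} and \cite[Lemma 12.6]{MV} we have $\frac{L'}{L}(1,\chi^*)\ll\log q$. The explicit formula \cite[Theorem 12.10]{MV} then gives, for almost all $t\in[Y_1,Y_2]$,
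\[
e^{-t/2}\psi(e^t,\chi)+Z_\chi(t)=\sum_\rho f_\rho(t)e^{i\gamma t}+O(te^{-t/2}\log q),\qquad f_\rho(t):=\frac1{\frac12+i\gamma}-\frac{e^{(\beta-1/2)t}}{\rho}.
\]
By \eqref{nearGRH} we have $|\rho|\gg\tau$ and $|\beta-\frac12|t\ll(h+\log\tau)/(qh)^2$. In particular $e^{|\beta-1/2|t}\ll\tau^{1/8}$. It follows that $|f_\rho|+|f'_\rho|\ll\tau^{-3/4}/(q^2h)$.

Applying Lemma \ref{meansquare} to this series and to $Z_\chi$, and then the Cauchy--Schwarz inequality, we get
\[
\int_I\Big|e^{-t}|\psi(e^t,\chi)|^2-|Z_\chi(t)|^2\Big|\,dt\ll\frac{(\log q)^2}{q^2h}
\]
for each unit interval $I\subset[Y_1,Y_2]$. Hence the range $|u|\le Y_1$ contributes at most $M+O(1/q)$ to the integral in the statement. By Lemma \ref{meansquare}, the range $|u|>Y_1$ contributes $\ll h(\log q)^2/Y_1\ll q^{-2/3}$.
\end{proof}

We end the section by checking that three familiar consequences of GRH follow from \eqref{nearGRH}. For part (c), compare \cite[Section 3]{Fi}. We use the fact that there are $q^{o(1)}$ real characters modulo $q$, and the formula \cite[Proposition 3.3]{FM2}
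\begin{equation}\label{conductors}
\frac1{\phi(q)}\sum_{\chi\bmod q}\log q_\chi=\log q-\sum_{p\mid q}\frac{\log p}{p-1}.
\end{equation}

\begin{lemma}\label{zeros}
\begin{enumerate}
\item[(a)] For $\chi\in\X$ and $T\ge1$ we have $\sum_\rho T/(T^2+\gamma^2)=\frac12\log(q_\chi T)+O(1)$.
\item[(b)] Along any sequence with $q\to\infty$, $\chi\in\X$ and $\log q_\chi\sim\log q$, the measures $\frac{2\pi}{\log q}\sum_\rho\delta_\gamma$ converge vaguely to Lebesgue measure.
\item[(c)] In the main case,
\[
\mu:=\frac1{\phi(q)}\sum_{\chi\in\X}\sum_\rho\frac1{\frac14+\gamma^2}=m(q)+O(q^{-2/3}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $\mathfrak a=(1-\chi(-1))/2$, the Hadamard factorization \cite[Corollary 10.18]{MV} gives
\begin{equation}\label{hadamard}
\sum_\rho\Re\frac1{s-\rho}=\frac12\log\frac{q_\chi}\pi+\frac12\Re\frac{\Gamma'}{\Gamma}\Big(\frac{s+\mathfrak a}2\Big)+\Re\frac{L'}L(s,\chi^*).
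\end{equation}
By \eqref{nearGRH}, replacing each $\rho$ by $\frac12+i\gamma$ changes the left side by $O(1/q)$ for real $s\ge1$, and by $O_t(1/q)$ for $s=\frac32+it$. The choice $s=T+\frac12$ proves (a).

The measures in (b) give mass $O(1+\log(|t|+2)/\log q)$ to $[t,t+1]$. Any subsequential limit $\nu$ is therefore uniformly bounded on unit intervals. The choice $s=\frac32+it$ shows that $\int(1+(t-u)^2)^{-1}d\nu(u)=\pi$ for every $t$. The Fourier transform of $(1+u^2)^{-1}$ has no zeros, so $\nu$ is Lebesgue measure by Wiener's theorem.

For (c), take $s=1$ to get
\[
\sum_\rho\frac1{\frac14+\gamma^2}=\log\frac{q_\chi}{2\pi}-C_0-\chi(-1)\log2+2\Re\frac{L'}L(1,\chi^*)+O(1/q).
\]
By \eqref{conductors} it remains to show that $\sum_{\chi\in\X}\frac{L'}L(1,\chi^*)\ll q^{1/3}$. Let
\[
v(t)=\frac1{2\pi i}\int_{(1)}t^{-s}e^{s^2}\frac{ds}s\ll\min(1,1/t).
\]
Insert this integral in the sum below and move the contour to $\Re s=-\frac32$. Since $\beta\le\frac34$ for $|\gamma|\le q$, we obtain
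\[
\sum_n\frac{\chi^*(n)\Lambda(n)}n\,v(n/q^4)=-\frac{L'}L(1,\chi^*)+O\Big(\frac{\log q}q\Big)\qquad(\chi\in\X).
\]
The left side is trivially $O(\log q)$ for every character, so at a cost of $q^{o(1)}$ we may sum it over all $\chi\bmod q$. If $q_p$ is the largest divisor of $q$ coprime to $p$, then $\sum_\chi\chi^*(p^k)$ equals $\phi(q_p)$ when $p^k\equiv1\bmod q_p$, and vanishes otherwise. The primes $p\nmid q$ thus contribute $O((\log q)^2)$ in total, and each $p\mid q$ contributes $O(\log p)$.
\end{proof}

\section{Positivity and one-sided Diophantine approximation}\label{secpos}

We now produce large averages of $W$. The first two lemmas concern a general series
\[
F(y)=\sum_\alpha(a_\alpha+ib_\alpha)e^{i\xi_\alpha y},\qquad\|F\|:=\sum_\alpha|a_\alpha+ib_\alpha|<\infty,
\]
where $a_\alpha\ge0$ and $b_\alpha,\xi_\alpha\in\mathbb R$. The frequencies need not be distinct. The first lemma says that we can align some of the terms and lose almost nothing from all the others.

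\begin{lemma}\label{hilbert}
Let $\A$ be a finite set of indices with $B:=\sum_{\alpha\in\A}a_\alpha>0$, and let $\sigma\ge0$ and $J\ge2$. Suppose that there are real numbers $\vartheta_\alpha$ and $y_1<\dots<y_J$ such that
\begin{equation}\label{aligned}
\sum_{\alpha\in\A}a_\alpha\cos(\xi_\alpha y_j-\vartheta_\alpha)\ge\sigma B\qquad(1\le j\le J).
\end{equation}
Then for some $j<k$,
\[
\Re F(y_k-y_j)\ge\sigma^2B-O\big(\|F\|/\log J\big).
\]
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote the average over pairs $j<k$ with weights $1/(k-j)$. The total weight is $\gg J\log J$. For vectors $z_j$ of norm at most $1$ in a complex Hilbert space we have, as in Toeplitz's proof of Hilbert's inequality,
\[
\sum_{j<k}\frac{\langle z_k,z_j\rangle}{k-j}=\frac1{2\pi}\int_0^{2\pi}\Big\|\sum_{j\le J}e^{ijt}z_j\Big\|^2\sum_{d\le J}\frac{e^{-idt}}d\,dt .
\]
The classical bounds $\sum_{d\le J}(\cos dt)/d\ge-1$ and $\sum_{d\le J}(\sin dt)/d\ll1$, together with Parseval's identity, give
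\begin{equation}\label{almostpos}
\mathbb E\,\Re\langle z_k,z_j\rangle\ge-O(1/\log J),\qquad\mathbb E\,\Im\langle z_k,z_j\rangle\ll1/\log J .
\end{equation}
We apply this with $z_j=e^{i\xi_\alpha y_j}$. We use the second estimate for every $\alpha$ and the first for $\alpha\notin\A$, and obtain
\[
\mathbb E\,\Re F(y_k-y_j)\ge\mathbb E\sum_{\alpha\in\A}a_\alpha\cos\big(\xi_\alpha(y_k-y_j)\big)-O\big(\|F\|/\log J\big).
\]
Define unit vectors in $\mathbb C^\A$ by $v_j=\big(\sqrt{a_\alpha/B}\,e^{i\xi_\alpha y_j}\big)_\alpha$ and $w=\big(\sqrt{a_\alpha/B}\,e^{i\vartheta_\alpha}\big)_\alpha$. The last sum over $\A$ equals $B\,\Re\langle v_k,v_j\rangle$, and \eqref{aligned} says that $t_j:=\Re\langle v_j,w\rangle\ge\sigma$. The vectors $z_j=v_j-t_jw$ have norm at most $1$, and
\[
\Re\langle v_k,v_j\rangle=t_jt_k+\Re\langle z_k,z_j\rangle .
\]
By \eqref{almostpos}, the average of this is at least $\sigma^2-O(1/\log J)$. Since $B\le\|F\|$, the lemma follows.
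\end{proof}

When few terms can be aligned, high moments do better. The next lemma uses positivity as in \cite{BF}, together with the majorant principle (see \cite[Chapter 7]{Mo}).

\begin{lemma}\label{moments}
Suppose that $|b_\alpha|\le a_\alpha/9$ for all $\alpha$, and that $a_\alpha\ge a>0$ for at least $N$ indices. Let $1\le k\le N$ be an integer, put $\Delta=a\sqrt{kN}$, and let $\ell\ge\log(12\|F\|/\Delta)$. If $U_1,U_2>0$ satisfy $\log(U_2/2U_1)\ge(2k+5\ell)\ell$, then $\Re F(y)\ge\Delta/12$ for some $y\in[U_1,U_2]$.
\end{lemma}

\begin{proof}
Write $\Re F=F_0-F_1$, with $F_0=\sum a_\alpha\cos\xi_\alpha y$ and $F_1=\sum b_\alpha\sin\xi_\alpha y$. We take $L^p$ norms with respect to the probability measure $d\nu=U_2^{-1}(1-|y|/U_2)_+\,dy$, whose Fourier transform is nonnegative. Expanding into exponentials, we find for all integers $j\ge1$ that
\begin{equation}\label{majorant}
\int F_0^{2j+1}\,d\nu\ge0,\qquad\|F_1\|_{2j}\le\tfrac19\|F_0\|_{2j}.
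\end{equation}
In the expansion of $F_0^{2k}$, keep only the terms in which $k$ of the $N$ indices each occur once with each sign. This gives
\[
\|F_0\|_{2k}^{2k}\ge\binom Nk(2k)!\,(a/2)^{2k}\ge(\Delta/3)^{2k}.
\]

Let $j\ge k$ be least such that $\|F_0\|_{2j+2}\le2\|F_0\|_{2j}$. Since $|F_0|\le\|F\|$, it exists and satisfies $2^{j-k}\le3\|F\|/\Delta$. Also $\ell\ge1$, because $\|F\|\ge\Delta$. Hence $p:=2j+1\le2k+5\ell$.

Consider the even function $g=(F_0-|F_1|)_+$. By \eqref{majorant},
\[
\|g\|_p\ge\|(F_0)_+\|_p-\|F_1\|_{2j+2}\ge\big(2^{-1/3}-\tfrac29\big)\|F_0\|_{2j}\ge\Delta/6 .
\]
The restriction of $g$ to $[-U_1,U_1]$ has norm at most $\|F\|(2U_1/U_2)^{1/p}\le\Delta/12$. Therefore $g(y)\ge\Delta/12$ for some $y\in[U_1,U_2]$, and at this point $\Re F(y)\ge g(y)$.
\end{proof}

We shall apply Lemma \ref{hilbert} to points of the set
\[
\Y:=\{2Y_1n:n\in\mathbb N,\ n\le Y_2/4Y_1\}.
\]
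It has $H^{1-o(1)}$ elements, and its positive differences lie in $[2Y_1,\frac12Y_2]$, as Proposition \ref{transfer} requires. The simplest application aligns the zeros of all characters in $\X$.

\begin{proposition}\label{all}
Fix a sufficiently small $\delta>0$, and let $q$ be large in terms of $\delta$. If $T\ge1$ and $\Phi T\log(qh)\le\delta^2h$, then, with an absolute implied constant,
\[
M^{1/2}\ge\frac T{T+\frac12}\cdot\frac1\Phi\sum_{\chi\in\X}\sum_\rho\Big(\frac{1/2}{\frac14+\gamma^2}+\frac T{T^2+\gamma^2}\Big)-O\big(\delta\log(qT)\big).
\]
\end{proposition}

\begin{proof}
Take $\kappa(u)=Te^{-Tu}\mathbf 1_{u>0}$, which is admissible in Proposition \ref{transfer} since $T\le h$. Put
\[
F(y):=\frac1\Phi\sum_{\chi\in\X}\int\kappa(u)Z_\chi(y+u)\,du=\frac T{T+\frac12}\cdot\frac1\Phi\sum_{\chi\in\X}\sum_\rho\Big(\frac1{\frac12+i\gamma}+\frac1{T-i\gamma}\Big)e^{i\gamma y}.
\]
By the Cauchy--Schwarz inequality, $\int\kappa(u)W(y+u)\,du\ge|F(y)|^2$. The expression in parentheses is $\ll T/(\tau(T+\tau))$, so $\|F\|\ll(\log qT)^2=o(h)$. The real parts of the coefficients are positive and have sum $O(\log qT)$. Those with $|\gamma|>T/\delta$ contribute $O(\delta\log qT)$ to this sum.

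Let $\A$ index the zeros with $|\gamma|\le T/\delta$. Then $\#\A\ll\Phi\delta^{-1}T\log(qh)\le\delta h$. Divide $\mathbb R/2\pi\mathbb Z$ into $\lceil1/\delta\rceil$ equal arcs, and classify $y\in\Y$ by the arcs containing the numbers $\gamma y$ for the zeros in $\A$. For small $\delta$ there are at most $H^{1/3}$ classes, so one class has $J\ge H^{1/2}$ elements. These satisfy \eqref{aligned} with $\sigma=\cos2\pi\delta$ and $\vartheta_\alpha=\xi_\alpha y_1$. The result now follows from Lemma \ref{hilbert} and Proposition \ref{transfer}.
\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorem \ref{precise}]
We work in the main case. Let $\X^+$ contain one character from each conjugate pair in $\X$. Call $\chi$ \emph{typical} if $\log q_\chi\ge\log q-\sqrt{\log q}$. By \eqref{conductors} and Markov's inequality, $\X^+$ contains $(\frac12-o(1))\phi(q)$ typical characters. Lemma \ref{zeros}(b) applies to them uniformly.

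Let $\kappa$ be as in Proposition \ref{transfer}, and suppose that $\widehat\kappa(\xi):=\int\kappa(u)e^{i\xi u}du\ll(1+|\xi|)^{-1}$. Since $Z_{\overline\chi}=\overline{Z_\chi}$, we have $\int\kappa(u)W(y+u)\,du=\mu+F(y)$, where
\[
F(y):=\frac2{\phi(q)}\sum_{\chi\in\X^+}\sum_{\rho\ne\rho'}\frac{\widehat\kappa(\gamma-\gamma')}{(\frac12+i\gamma)(\frac12-i\gamma')}\,e^{i(\gamma-\gamma')y}.
\]
Here different copies of a multiple zero count as distinct, and Lemma \ref{meansquare} justifies the termwise integration. The function $F$ is real, and $\|F\|\ll(\log q)^2$ by \eqref{double}. Proposition \ref{transfer} and Lemma \ref{zeros}(c) give
\begin{equation}\label{key}
M\ge m(q)+F(y)-O(q^{-2/3})\qquad(2Y_1\le y\le\tfrac12Y_2).
\end{equation}

\smallskip
\emph{Part (a).} Let $\kappa$ be the Fej\'er kernel with $\widehat\kappa(\xi)=(1-20|\xi|)_+$. Each nonzero coefficient of $F$ has argument $\arctan2\gamma'-\arctan2\gamma$, which is at most $\frac1{10}$ in absolute value. Thus $|b_\alpha|\le a_\alpha/9$.

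A typical character has $\gg\log q$ zeros with $0\le\gamma\le\frac1{40}$. So in Lemma \ref{moments} we may take $N\asymp\phi(q)(\log q)^2$ and $a\asymp1/\phi(q)$. The number $\ell$ in the theorem satisfies $2\log_2q\le\ell\le\log q$. With $k=\lfloor h/4\ell\rfloor$ we have $1\le k\le N$ and
\[
\Delta\asymp\log q\,\Big(\frac h{\ell\,\phi(q)}\Big)^{1/2},\qquad\frac{\|F\|}\Delta\ll(\ell e^\ell)^{1/2}=o(e^\ell).
\]
Moreover $(2k+5\ell)\ell\le(\frac12+o(1))h$. Lemma \ref{moments} therefore applies with $U_1=2Y_1$ and $U_2=\frac12Y_2$. As $\Delta\gg q^{-1/2}$, part (a) follows from \eqref{key} and \eqref{MtoM}.

\smallskip
\emph{Part (b).} Take $\kappa(u)=e^{-u}\mathbf 1_{u>0}$, so that $\widehat\kappa(\xi)=(1+i\xi)/(1+\xi^2)$. Since $1+i(\gamma-\gamma')=(\frac12+i\gamma)+(\frac12-i\gamma')$, we obtain \eqref{identity}. The coefficient of $F$ indexed by $\alpha=(\chi,\rho,\rho')$ therefore has real part
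\[
a_\alpha=\frac1{\phi(q)}\cdot\frac1{1+(\gamma-\gamma')^2}\Big(\frac1{\frac14+\gamma^2}+\frac1{\frac14+\gamma'^2}\Big)>0 .
\]

Choose a set $\F\subset\X^+$ of $K=\lfloor5h/(2\log q)\rfloor$ typical characters. This is possible because $K\le\frac5{12}\phi(q)$. Let $\mathcal Z$ be the set of pairs $(\chi,\rho)$ with $\chi\in\F$ and $|\gamma|\le1$. Let $\A$ be the set of indices $(\chi,\rho,\rho')$ with $(\chi,\rho),(\chi,\rho')\in\mathcal Z$. By Lemma \ref{zeros}(b),
\[
\#\mathcal Z\sim\frac{K\log q}\pi,\qquad B=\sum_{\alpha\in\A}a_\alpha\sim\frac{2K}{\phi(q)}\Big(\frac{\log q}{2\pi}\Big)^2\mathcal I,
\]
where
\[
\mathcal I=\int_{-1}^1\int_{-1}^1\frac{dv\,du}{(1+(u-v)^2)(\frac14+u^2)}=\int_{-1}^1\frac{\frac\pi2-\arctan(u^2/2)}{\frac14+u^2}\,du .
\]
Using $\arctan t\le t$ we find that $\mathcal I\ge(2\pi+\frac12)\arctan2-1>6.5$. Hence for large $q$,
\begin{equation}\label{NB}
\#\mathcal Z\le0.8\,h,\qquad B\ge0.82\,\frac{h\log q}{\phi(q)}.
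\end{equation}

We find points satisfying \eqref{aligned} by averaging over translates, as in the Elias--Bassalygo bound of coding theory \cite{Ba}. Define
\[
S:=\Big\{t\in(\mathbb R/2\pi\mathbb Z)^{\mathcal Z}:\sum_{\alpha=(\chi,\rho,\rho')\in\A}a_\alpha\cos(t_{\chi,\rho}-t_{\chi,\rho'})\ge0.79B\Big\}.
\]
We claim that $S$ has normalized Haar measure at least $\frac12\exp(-1.17\,\#\mathcal Z)$.

To see this, let the coordinates be independent, each with density $e^{5\cos t}/I_0(5)$ relative to Haar measure. Here $I_0$ and $I_1$ are the modified Bessel functions, with $I_0(5)=27.2398\ldots$ and $I_1(5)=24.3356\ldots$. Each $e^{it_{\chi,\rho}}$ then has mean $r=I_1(5)/I_0(5)$, and
\[
r^2=0.798\ldots,\qquad5r-\log I_0(5)=1.162\ldots.
\]
The sum defining $S$ has mean $r^2B$. Grouped by character, it consists of $K$ independent terms of size $O(B/K)$, so its variance is $O(B^2/K)$. The logarithm of the joint density has mean $(5r-\log I_0(5))\#\mathcal Z$ and variance $O(\#\mathcal Z)$. By Chebyshev's inequality, with probability $1-o(1)$ we have $t\in S$ and the joint density is at most $\exp(1.17\,\#\mathcal Z)$. This proves the claim.

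Now average over $\vartheta\in(\mathbb R/2\pi\mathbb Z)^{\mathcal Z}$ with respect to Haar measure. By the claim and \eqref{NB}, there is a $\vartheta$ for which the number $J$ of $y\in\Y$ with $(\gamma y-\vartheta_{\chi,\rho})_{(\chi,\rho)}\in S$ satisfies
\[
J\ge\tfrac12e^{-0.936h}\,\#\Y\ge H^{1/20}.
\]
These points satisfy \eqref{aligned} with $\sigma=0.79$ and $\vartheta_\alpha=\vartheta_{\chi,\rho}-\vartheta_{\chi,\rho'}$. Since $0.79^2\cdot0.82>0.511$, Lemma \ref{hilbert} and \eqref{key} give
\[
M\ge m(q)+0.511\,\frac{h\log q}{\phi(q)}-O\Big(\frac{(\log q)^2}h+q^{-2/3}\Big).
\]
For $h\ge q^{2/3}$ the error term is $o(h\log q/\phi(q))$, and part (b) follows from \eqref{MtoM}.

\smallskip
\emph{Part (c).} Let $\delta$ be small in terms of $\ep$, and put $T=\delta^2h/(\phi(q)\log(qh))$. If $h\ge3\delta^{-3}\phi(q)\log q$ and $q$ is large, then $T\ge1/\delta$. Proposition \ref{all}, Lemma \ref{zeros}(a),(c) and \eqref{conductors} give
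\[
M^{1/2}\ge\big(\tfrac12-O(\delta)\big)\log(q^2T).
\]
Since $q^2T\ge\delta^2qh/\log(qh)$, we have $\log(q^2T)\ge(1-o(1))\log(qh)$. We conclude by \eqref{MtoM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{precise}(b) with $\log_2X=A\phi(q)/100$ and $h=0.99A\phi(q)$. Then $\log_2(X^H)=A\phi(q)$, and $\M(q;X,H)\ge(1+0.5049A-o(1))\log q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
Put $q=2Q$ and $R=c(h/\log h)^{1/2}$, with $c>0$ a small constant. Then $R\le Q$ and $\log R\sim\log Q$. Let $\X$ be the set of non-real primitive characters with conductor in $(R/2,R]$, and let $\Phi=\#\X\asymp R^2$.

Choose a small absolute $\delta$, and then $c$ so small that $\Phi\log(qh)\le\delta^2h$. Proposition \ref{all} with $T=1$ and Lemma \ref{zeros}(a) show that $M\gg(\log Q)^2$. So for some $x\in[X,X^H]$ with $x\ge e^{Y_1}$,
\[
\sum_{\chi\in\X}|\psi(x,\chi)|^2\gg R^2x(\log Q)^2 .
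\]
Each $\chi\in\X$ induces a character $\chi'$ to at least $Q/2R$ moduli in $(Q,2Q]$. Both $\theta(x,\chi')$ and $\psi(x,\chi')$ equal $\psi(x,\chi)+O(\sqrt x)$. Hence by \eqref{parseval},
\[
\frac1Q\sum_{Q<r\le2Q}G(x;r)\gg\frac1{Q^2}\cdot\frac QR\cdot R^2x(\log Q)^2\asymp x\log Q\cdot\frac{(h\log h)^{1/2}}Q,
\]
and the same holds for $V_\Lambda$.
\end{proof}

\end{document}
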